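\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\CC}{\mathbb C}
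\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Db}{\mathrm D^b}

\title{Full Strong Lefschetz Collections for All Kronecker Moduli Spaces of Dimension Vector $(2,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y_m$ be the moduli space of stable representations of the $m$-Kronecker quiver with dimension vector $(2,3)$. For every $m\ge 3$ we give an explicit full strong Lefschetz collection on $Y_m$, made of Schur functors of the universal bundles. The case $m=3$ is a theorem of Makarova and Meng. Our bundles are indexed by lattice points in a three-dimensional zonotope. It follows that the universal representation extends to a tilting bundle, and that the anticanonical cone over $Y_m$ has a non-commutative crepant resolution.
\end{abstract}

\tableofcontents

\section{Introduction}

Among King's moduli spaces of quiver representations \cite{King}, those of the Kronecker quivers are the closest relatives of Grassmannians. The $m$-Kronecker quiver has two vertices and $m$ parallel arrows. The dimension vector $(1,e)$ gives a Grassmannian, on which Kapranov \cite{Kapranov} found a full strong exceptional collection of Schur functors of the universal bundle. The smallest coprime dimension vector with both entries at least $2$ is $(2,3)$.

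We work over $\CC$, fix $m\ge3$, and write $Y=Y_m$ for the moduli space with this dimension vector. It is a smooth Fano variety of dimension $6m-12$ and index $m$ \cite{FRS}. The variety $Y_3$ is a contraction of the Hilbert scheme of three points in the plane, and $Y_4$ is the variety of nets of quadrics defining twisted cubics \cite{EPS}. Makarova and Meng \cite{MM} constructed a full strong Lefschetz collection of thirteen vector bundles on $Y_3$. We extend their theorem to every $m$.

Normalize the universal bundles $\cU_1,\cU_2$, of ranks $2$ and $3$, by $\det\cU_1=\det\cU_2=\cO_Y(-1)$. Given positive integers $s,a,b$, the \emph{Schur bundles of type $(s,a,b)$} are
\[
\Sym^{s-1}\cU_1^*\otimes S^{(a+b-2,\,b-1,\,0)}\cU_2\otimes\cO_Y(k),\qquad k\in\ZZ .
\]
The slope $c_1/\mathrm{rk}$ of such a bundle is $\mu=\frac{s-1}{2}-\frac{a+2b-3}{3}+k$. Put
\begin{equation}\label{norm}
\|(s,a,b)\|=\max\Big\{\frac{2a+b}{2},\ \frac{a+2b}{2},\ \frac{2s+2a+b}{3},\ \frac{2s+a+2b}{3},\ \frac{2s+3a+3b}{4}\Big\}.
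\end{equation}
Let $o(s,a,b)=m$ if this norm is less than $m$, and $o(s,a,b)=0$ if it is greater than $m$. If it equals $m$, let
\[
o(s,a,b)=\begin{cases}
m&\text{if } s>m,\ \text{ or } s=m\text{ and }a>b,\ \text{ or } s<m/2\text{ and }a+2b<2m,\\
m/2&\text{if } s=m/2,\\
m/3&\text{if } (s,a,b)=(m,m/3,m/3),\\
0&\text{otherwise.}
\end{cases}
\]

\begin{thm}[Theorems \ref{exceptional} and \ref{full}]\label{main}
For every $m\ge3$, take the Schur bundles of all types $(s,a,b)$ whose slope satisfies
\[
0\le\mu<o(s,a,b),
\]
and list them by non-decreasing slope. This is a full strong exceptional collection in $\Db(Y_m)$. It is a Lefschetz collection whose $i$-th block, for $0\le i<m$, consists of the members with $i\le\mu<i+1$. Moreover, $\Ext^{>0}(E,F\otimes\omega_Y^{-k})=0$ for all members $E,F$ and all $k\ge0$.
\end{thm}

As in \cite{Fonarev}, Lefschetz means that each block is contained in the twist by $\cO_Y(1)$ of the preceding one. Here are the first cases.

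$\bullet$ For $m=3$ the types $(1,1,1)$, $(1,1,2)$, $(2,1,1)$, $(1,2,1)$ have $o=3$, and $(3,1,1)$ has $o=1$. We obtain $\langle\mathfrak{sl}(\cU_1),\mathcal A,\mathcal A(1),\mathcal A(2)\rangle$ with $\mathcal A=\langle\cO_Y,\cU_2^*,\cU_1^*,\cU_2(1)\rangle$. This is the collection of \cite[\S4.1]{MM}. The form stated in \cite[Theorem 1.1]{MM} results from mutating $\mathfrak{sl}(\cU_1)$ across $\mathcal A$.

$\bullet$ For $m=4$ we obtain $58$ bundles, in blocks of sizes $16,16,13,13$.

$\bullet$ For $m=5$ we obtain five blocks of $34$ bundles.

In general the length is the Euler characteristic of $Y_m$, which is $m(m-1)(3m^2-5m+1)/6$ by \cite{Weist}. The $m$ blocks have equal size when $m$ is prime to $6$. For the remaining $m$ no full collection can have $m$ equal blocks, because $m$ does not divide the length.

\begin{corollary}\label{cor}
Let $m\ge3$.
\begin{enumerate}
\item The bundle $\cU_1\oplus\cU_2$ is a direct summand of a tilting bundle on $Y_m$.
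\item The anticanonical ring of $Y_m$ has a non-commutative crepant resolution. If $m$ is prime to $6$, so does the ring of $SL_2\times SL_3$-invariants of $m$ matrices of size $2\times3$.
\end{enumerate}
\end{corollary}

\paragraph{Outline of the Proof.}
Write $Y$ as the quotient of a representation $R$ by a group $G$. The unit ball of \eqref{norm}, extended by the Weyl group, is a zonotope with six generators. Its faces can be read off from a cyclic sequence of six signs. Comparing this zonotope with the weights of the local cohomology of $R$ along the unstable locus shows that the collection is strong exceptional.

For fullness we work on the stack $[R/G]$. To every weight outside our set we attach a complex which is a left or a right mutation of the corresponding bundle across smaller weights. We construct only one of the two mutations, and the side depends on the weight. This suffices to bound the global dimension of the graded algebra of the collection, because such a bound can be propagated with left modules as well as with right modules. Serre duality then turns the resolutions of the simple modules into exact sequences on $Y$ which prove fullness.

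\paragraph{Structure of the article.}
Section \ref{sec2} fixes notation and proves the estimate for local cohomology. Section \ref{sec3} contains the combinatorics of the zonotope. In Section \ref{sec4} we prove exceptionality, construct the mutations, and deduce fullness and Corollary \ref{cor}. No computer calculation is used, and the proof does not rely on the case $m=3$.

\paragraph{Related works.}
The closest result is \cite{MM}; see also \cite{Meng} for the quantum cohomology of $Y_3$. Strong exceptional collections on quiver moduli that are not full in general appear in \cite{BBFPR,Petrella}. Corollary \ref{cor}(1) is predicted by a conjecture of Schofield, whose partial tilting part is treated in \cite{BBFPR}. Halpern-Leistner and Kemboi \cite{HLK} construct strong exceptional collections on linear GIT quotients, and prove fullness for groups of rank two. Our group has rank four. The crepant resolutions of \v Spenko and Van den Bergh \cite{SV} require a quasi-symmetric representation, and ours is not quasi-symmetric. To our knowledge, no full strong exceptional collection on $Y_m$ was known for $m\ge4$.

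Several ideas are borrowed. The zonotope comes from the construction of Borisov and Hua \cite{BH} for toric del Pezzo stacks, applied to the hexagon. Proposition \ref{local} is a variant of estimates of Van den Bergh \cite{VdB}, which are also used in \cite{HLK}; we prove it with the stratification, as in \cite{Teleman}. The use of induced Koszul complexes to bound a global dimension comes from \cite{SV}. The last step of the fullness proof is familiar from the theory of helices and Calabi--Yau algebras \cite{BS}.

One would like a full strong exceptional collection of vector bundles on every fine Kronecker moduli space. We do not prove this: our zonotope is specific to the dimension vector $(2,3)$. Efimov's toric examples \cite{Efimov} suggest that Schur bundles need not suffice in general.

\section{Quiver Moduli Spaces}\label{sec2}

\subsection{Construction and Weights}

Let $U_1,U_2,W$ be vector spaces of dimensions $2,3,m$, and put
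\[
R=U_1^*\otimes U_2\otimes W,\qquad G=(GL(U_1)\times GL(U_2))/\CC^*,\qquad \cX=[R/G].
\]
Let $e_1,e_2$ be the weights of $U_1^*$ and $f_1,f_2,f_3$ those of $U_2$. The character lattice of the diagonal torus $T\subset G$ is
\[
M=\{(u_1,u_2;v_1,v_2,v_3)\in\ZZ^5\mid u_1+u_2=v_1+v_2+v_3\}.
\]
The Weyl group is $\fS=S_2\times S_3$, with longest element $w_0$, and $\rho=(\frac12,-\frac12;1,0,-1)$. On $M_{\mathbb R}$ we use the coordinates
\[
h=u_1+u_2,\qquad s=u_1-u_2,\qquad a=v_1-v_2,\qquad b=v_2-v_3 .
\]
We call $h$ the \emph{height} and $(s,a,b)$ the \emph{type}. The weights of $R$ have height $1$ and multiplicity $m$. We number them by $\ZZ/6$ as follows:
\begin{equation}\label{matrix}
(e_i+f_j)_{i,j}=\begin{pmatrix}z_1&z_5&z_3\\ z_4&z_2&z_6\end{pmatrix}.
\end{equation}
Their sum $\delta=(3,3;2,2,2)$ is a character of $G$ with kernel $SL(U_1)\times SL(U_2)$. By \cite{King}, $G$ acts freely on the $\delta$-semistable locus $R^{ss}$, with quotient $Y$. The character $\delta$ gives the ample bundle $\cO_Y(1)$. Since $\det R=m\delta$, we have $\omega_Y=\cO_Y(-m)$.

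\begin{notation}
Let $\Lambda=M+\rho$, and let $\Lambda^+\subset\Lambda$ be defined by $s,a,b>0$. An element $\varphi\in\Lambda$ is \emph{regular} if its $\fS$-orbit meets $\Lambda^+$, and we then write $\varphi^+$ for the point of intersection. For $\chi\in\Lambda^+$, let $V(\chi)$ be the irreducible representation of highest weight $\chi-\rho$. Let $P(\chi)=\cO_R\otimes V(\chi)$ be the associated bundle on $\cX$, and $E(\chi)$ its restriction to $Y$. The dual of $P(\chi)$ is $P(\chi^*)$, where $\chi^*=-w_0\chi$ has type $(s,b,a)$.
\end{notation}

The $E(\chi)$ are exactly the Schur bundles of the introduction. The type of $E(\chi)$ is that of $\chi$, and its slope is $h(\chi)/6$. The $P(\chi)$ are projective objects of $\mathrm{coh}\,\cX$, and
\[
\Hom_\cX(P(\chi),P(\psi))=\big(\Sym^{h(\psi)-h(\chi)}R^*\otimes V(\chi)^*\otimes V(\psi)\big)^G .
\]
In particular,
\begin{equation}\label{directed}
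\End_\cX P(\chi)=\CC,\qquad \Hom_\cX(P(\chi),P(\psi))=0\quad\text{if }\chi\ne\psi\text{ and }h(\chi)\ge h(\psi).
\end{equation}

\subsection{Induction from a Borel Subgroup}

Let $B\subset G$ be the Borel subgroup with negative roots. Let $\Ind:\Db([R/B])\to\Db(\cX)$ be the derived pushforward, and put $L(\varphi)=\cO_R\otimes\CC_{\varphi-\rho}$ for $\varphi\in\Lambda$.

\begin{lemma}\label{bott}
\begin{enumerate}
\item If $\varphi$ is not regular, then $\Ind L(\varphi)=0$. Otherwise $\Ind L(\varphi)$ is a shift of $P(\varphi^+)$, and the shift is zero for $\varphi\in\Lambda^+$.
\item If $\RHom(P(\psi),\Ind F)\ne0$, then for some $w\in\fS$ the weight $w\psi-\rho$ occurs in the global sections of a cohomology sheaf of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is the Borel--Weil--Bott theorem. The complex in the second part is $\RHom_B(V(\psi),\Gamma(R,F))$. Each cohomology module of $\Gamma(R,F)$ is a direct sum, over the heights, of finite-dimensional $B$-modules. Filter these by characters and apply the same theorem.
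\end{proof}

For $J\subset\ZZ/6$, let $R_J\subset R$ be the sum of the weight spaces of the $z_n$ with $n\notin J$. It is $B$-stable if $J$ is a Young diagram in the upper left corner of \eqref{matrix}. The subspaces $R_{\{1,4\}}$ and $R_{\{1,5\}}$ are unstable, since their points have subrepresentations of dimension vectors $(2,2)$ and $(1,1)$ respectively.

\subsection{Local Cohomology along the Unstable Locus}

In this subsection only, $G$ is any connected reductive group with maximal torus $T$, and $R$ is any representation. List the weights of $R$ with multiplicity as $x_1,\dots,x_N$. For a rational cocharacter $\lambda$ of $T$ put
\[
F_\lambda(R)=\sum_{\langle\lambda,x_i\rangle>0}[1,\infty)\,x_i\ -\sum_{\langle\lambda,x_i\rangle\le0}[0,\infty)\,x_i .
\]
Let $\theta$ be a rational character of $G$. We recall the Hesselink stratification of the unstable locus $R^{us}$; see \cite{Hoskins}. There are finitely many strata, and they can be ordered so that each is closed in the complement of its predecessors. Each stratum has the form $S=G\times_QS^0$, for a cocharacter $\lambda$ with $\langle\lambda,\theta\rangle>0$. Here $Q$ is the parabolic subgroup with Lie algebra $\mathfrak q=\mathfrak g^{\lambda\le0}$. Let $L$ be its Levi factor and $Z=R^\lambda$. Then $S^0\subset R^{\lambda\le0}$ is the preimage of the nonempty semistable locus $Z^{ss}$ for a rational character of $L$.

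\begin{proposition}\label{local}
Assume $R^{ss}\ne\emptyset$. Let $V$ be a finite-dimensional representation with $\mathrm H^\bullet_{R^{us}}(R,V\otimes\cO_R)^G\ne0$. Then there are a weight $\nu$ of $V$, a weight $\gamma$ of $\bigwedge^\bullet(\mathfrak g/\mathfrak t)$, and a rational cocharacter $\lambda$ with $\langle\lambda,\theta\rangle>0$, such that $-\nu-\gamma\in F_\lambda(R)$.
\end{proposition}

\begin{proof}
We use induction on $\dim R$. For some stratum $S$ the invariant cohomology with supports in $S$ is nonzero. Let $\mathcal N$ be the normal bundle of $S$. The local cohomology sheaf along $S$ has an exhaustive filtration with quotients $\det\mathcal N\otimes\Sym^n\mathcal N$. Hence some $V\otimes\det\mathcal N\otimes\Sym^n\mathcal N$ has nonzero cohomology on $[S^0/Q]$. On $S^0$ there is an exact sequence
\[
0\to(\mathfrak g/\mathfrak q)\otimes\cO\to(R/R^{\lambda\le0})\otimes\cO\to\mathcal N\to0 .
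\]
It computes $\det\mathcal N$, and it resolves $\Sym^n\mathcal N$ by the bundles $\bigwedge^j(\mathfrak g/\mathfrak q)\otimes\Sym^{n-j}(R/R^{\lambda\le0})\otimes\cO$. The cohomology of $Q$ is the $L$-invariant part of the Lie algebra cohomology of $\mathfrak n=\mathfrak g^{\lambda<0}$. As $L$-modules,
\[
\textstyle\det(\mathfrak g/\mathfrak q)^{-1}\otimes\bigwedge^\bullet(\mathfrak g/\mathfrak q)\otimes\bigwedge^\bullet\mathfrak n^*\cong\bigwedge^\bullet(\mathfrak g/\mathfrak l).
\]
Pushing forward along the affine map $S^0\to Z^{ss}$, we find a finite-dimensional $L$-submodule
\[
\textstyle V'\subset V\otimes\bigwedge^\bullet(\mathfrak g/\mathfrak l)\otimes\det R^{\lambda>0}\otimes\Sym^\bullet R^{\lambda>0}\otimes\Sym^\bullet(R^{\lambda<0})^*
\]
with $\mathrm H^\bullet(Z^{ss},V'\otimes\cO)^L\ne0$.

Suppose first that $\mathrm H^0(Z,V'\otimes\cO)^L\neq0$. Then $-\nu'\in F_0(Z)$ for a weight $\nu'$ of $V'$, and $\lambda$ has the required property. Otherwise $\mathrm H^\bullet_{Z^{us}}(Z,V'\otimes\cO)^L\ne0$. We have $Z\ne R$, because $Z\subset R^{us}$. By induction, $-\nu'-\gamma'\in F_{\lambda'}(Z)$ for a rational cocharacter $\lambda'$, a weight $\nu'$ of $V'$ and a weight $\gamma'$ of $\bigwedge^\bullet(\mathfrak l/\mathfrak t)$. Then $\lambda+\varepsilon\lambda'$ has the required property for small rational $\varepsilon>0$.
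\end{proof}

\section{The Zonotope of \texorpdfstring{$Y$}{Y}}\label{sec3}

\subsection{Faces}

Let $\ell_1,\dots,\ell_5$ be the five linear forms in \eqref{norm}, in that order. For $\varphi\in M_{\mathbb R}$ put $\|\varphi\|=\max_{i,w}\ell_i(w\varphi)$, where $w\in\fS$. Each $\ell_i$ is non-negative on the simple roots, so for dominant $\varphi$ this agrees with \eqref{norm}. The involution $*$ exchanges $\ell_1$ with $\ell_2$ and $\ell_3$ with $\ell_4$, and it fixes $\ell_5$.

Identify $M_{\mathbb R}/\mathbb R\delta$ with $\mathbb R^3$ by means of $(s,a,b)$, and put
\begin{align*}
t_1&=(\tfrac12,\tfrac23,-\tfrac13),& t_2&=(-\tfrac12,-\tfrac13,\tfrac23),& t_3&=(\tfrac12,-\tfrac13,-\tfrac13),\\
t_4&=(-\tfrac12,\tfrac23,-\tfrac13),& t_5&=(\tfrac12,-\tfrac13,\tfrac23),& t_6&=(-\tfrac12,-\tfrac13,-\tfrac13).
\end{align*}
Then $z_n\equiv t_n-t_{n-1}$ for all $n\in\ZZ/6$. Table \ref{values} records the values of the $\ell_i$.

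\begin{table}[ht]
\centering
\begin{tabular}{|c|rrrrrr|rrrrrr|}
\hline
&$z_1$&$z_2$&$z_3$&$z_4$&$z_5$&$z_6$&$t_1$&$t_2$&$t_3$&$t_4$&$t_5$&$t_6$\\
\hline
$2\ell_1$&$2$&$-1$&$-1$&$2$&$-1$&$-1$&$1$&$0$&$-1$&$1$&$0$&$-1$\\
$2\ell_2$&$1$&$1$&$-2$&$1$&$1$&$-2$&$0$&$1$&$-1$&$0$&$1$&$-1$\\
$3\ell_3$&$4$&$-3$&$1$&$0$&$1$&$-3$&$2$&$-1$&$0$&$0$&$1$&$-2$\\
$3\ell_4$&$3$&$-1$&$0$&$-1$&$3$&$-4$&$1$&$0$&$0$&$-1$&$2$&$-2$\\
$4\ell_5$&$5$&$-2$&$-1$&$1$&$2$&$-5$&$2$&$0$&$-1$&$0$&$2$&$-3$\\
\hline
\end{tabular}
\caption{The five linear forms on the weights and on the generators}
\label{values}
\end{table}

For $r>0$, an \emph{$r$-presentation} of $\varphi$ is a vector $y\in[-r/2,r/2]^6$ with $\varphi\equiv\sum y_nt_n$. An entry is \emph{extreme} if it equals $\pm r/2$, and we then write only its sign. An \emph{alternation} is a set of four extreme entries whose signs alternate in the cyclic order. Its \emph{gap} is the distance in $\ZZ/6$ between the two remaining indices.

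\begin{lemma}\label{zonotope}
We have $\|\varphi\|\le r$ if and only if $\varphi$ has an $r$-presentation. Given one, $\|\varphi\|=r$ if and only if it has an alternation. More precisely, there is an alternation of gap $3$, $1$ or $2$ if and only if the value $r$ is taken at $\varphi$ by a conjugate of, respectively, $\ell_1$ or $\ell_2$; $\ell_3$ or $\ell_4$; $\ell_5$.
\end{lemma}

\begin{proof}
The group $\fS$ is generated by two elements, acting by $t_n\mapsto t_{n+1}$ and $t_n\mapsto-t_{5-n}$. By Table \ref{values}, each conjugate $\ell$ of an $\ell_i$ therefore vanishes on exactly two $t_n$, at the stated distance. It alternates in sign on the other four, and $\sum_n|\ell(t_n)|=2$. Every pair of indices occurs as a zero set, and the set of these $\ell$ is stable under negation. Each facet of the zonotope $\sum_n[-r/2,r/2]\,t_n$ is parallel to the plane spanned by two generators. So the inequalities $\ell\le r$ are exactly its facet inequalities. Finally, $\ell(\varphi)=r$ holds if and only if $y_n=\frac r2\operatorname{sign}\ell(t_n)$ whenever $\ell(t_n)\ne0$.
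\end{proof}

\begin{definition}
Let $\chi\in\Lambda^+$ and $r=\|\chi\|$. We say that $\chi$ is of the \emph{first kind} if $\ell_1(\chi)=r$ or $\ell_2(\chi)=r$. It is of the \emph{second kind} if $\ell_3(\chi)=r$ or $\ell_4(\chi)=r$. Otherwise it is of the \emph{third kind}. We call $\chi$ \emph{direct} if $\ell_1(\chi)=r$, or $\ell_4(\chi)=r$, or $\chi$ is of the third kind. We refer to these possibilities as Cases 1, 2 and 3.
\end{definition}

The norm, the kind and $s$ are invariant under $*$, and at least one of $\chi,\chi^*$ is direct.

\begin{lemma}\label{kinds}
A direct weight of norm $r$ has an $r$-presentation of the following form.
\[
\begin{array}{llll}
\text{Case 1:}&(+,y_2,-,+,y_5,-),&\quad |y_2|<y_5,&\quad\text{and then } s<r/2;\\[2pt]
\text{Case 2:}&(+,y_2,y_3,-,+,-),&\quad y_2+y_3<0,&\quad\text{and then } s>r/2;\\[2pt]
\text{Case 3:}&(+,y_2,-,y_4,+,-),&\quad |y_2|,|y_4|<r/2,&\quad\text{and then } s<r.
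\end{array}
\]
In particular, every element of $\Lambda^+$ is of exactly one kind.
\end{lemma}

\begin{proof}
The signs come from Table \ref{values}. In Case 1, both $2s=y_5-y_2$ and $3b=2(y_2+y_5)$ are positive. In Case 2, we have $3a=-y_2-y_3>0$, so $2s=2r-y_2+y_3>2r+2y_3\ge r$. In Case 3, a fifth extreme entry could replace one of its neighbours in the alternation. This would give gap $1$ or $3$, so $y_2$ and $y_4$ are not extreme. Hence $2s=r-y_2-y_4<2r$.
\end{proof}

\begin{notation}
Let $\bar h(\chi)\in[0,6m)$ be the residue of $h(\chi)$ modulo $6m$, and put
\[
\Sigma=\{\chi\in\Lambda^+\mid \bar h(\chi)<6\,o(s,a,b)\}.
\]
The collection of Theorem \ref{main} consists of the $E(\chi)$ with $\chi\in\Sigma$ and $0\le h(\chi)<6m$. The whole set $\Sigma$ indexes their twists by powers of $\omega_Y$.
\end{notation}

The set $\Sigma$ contains all elements of $\Lambda^+$ of norm less than $m$, and none of norm greater than $m$. The equalities $\ell_1=\ell_2=m$ would force $\ell_5>m$. So by Lemma \ref{kinds}, a weight $\chi$ of norm $m$ lies in $\Sigma$ exactly under the following conditions:
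\begin{equation}\label{boundary}
\begin{array}{ll}
\text{first kind:}&\ell_1=m,\text{ equivalently }\ell_2<m;\\
\text{second kind:}&s>m,\ \text{ or }s=m\text{ and }a>b,\ \text{ or }s=m,\ a=b\text{ and }\bar h<2m;\\
\text{third kind:}&s<m/2,\ \text{ or }s=m/2\text{ and }\bar h<3m.
\end{array}
\end{equation}

\subsection{Moving Weights}

Let $\chi$ be direct of norm $r\ge m$, presented as in Lemma \ref{kinds}. We attach to it two subsets of $\Lambda$. They will describe the terms and the cohomology of a complex.

The set $\Theta(\chi)$ consists of the following weights, where $p,q,q'\in\{0,\dots,m\}$ and $\chi$ itself is omitted:
\[
\begin{array}{ll}
\text{Case 1:}&\chi-pz_1-qz_4;\\
\text{Case 2:}&\chi-pz_1-qz_5;\\
\text{Case 3:}&\chi-pz_1-qz_5-q'z_4\quad\text{with }|y_4+q-q'|\le r/2 .
\end{array}
\]

\begin{lemma}\label{terms}
Let $\chi$ have type $(s,a,b)$. Every $\varphi\in\Theta(\chi)$ has $\|\varphi\|\le r$. If $\varphi$ is regular and $\|\varphi\|=r$, then the following holds.
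\begin{enumerate}
\item In Case 1, $r=m$. Either $\ell_2(\varphi^+)=m$, or $\varphi^+$ is of the second kind with $s(\varphi^+)>m$.
\item In Case 2, $r=m$. Either $\varphi^+$ is of the first kind, or $\varphi=\chi-m(z_1+z_5)$. In the latter event $\varphi^+$ is of the second kind and $s(\varphi^+)=2m-s$; if moreover $s=m$, its type is $(m,b,a)$.
\item In Case 3, if $\varphi^+$ is of the third kind, then $r=m$, $\varphi=\chi-m(z_1+z_4+z_5)$ and $s(\varphi^+)=m-s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subtracting $z_n$ lowers $y_n$ by one and raises $y_{n-1}$ by one. Since $p,q,q'\le m\le r$, we obtain an $r$-presentation of $\varphi$ in each case. Assume that it has an alternation.

\emph{Case 1.} If $0<p<r$, the entries in positions $6,1$ are not extreme. If $0<q<r$, those in positions $3,4$ are not. The entry $y_2$ is never extreme. Hence $p,q\in\{0,r\}$, and so $r=m$. For $(p,q)=(m,0),(0,m),(m,m)$ the presentations are
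\[
(-,y_2,-,+,y_5,+),\qquad(+,y_2,+,-,y_5,-),\qquad(-,y_2,+,-,y_5,+).
\]
The first has no alternation, because $y_5>0$. The second has one only if $y_5=m/2$. It then has an alternation of gap $1$, and $s(\varphi)=s+m$. For the third, $\ell_1(\varphi)=-m$, so $\ell_2(\varphi^+)=m$.

\emph{Case 2.} Since $y_2+y_3<0$, neither $y_2$ nor $y_3$ equals $r/2$. So an alternation cannot use both positions $2$ and $3$. As before, it follows that $p,q\in\{0,r\}$ and $r=m$. The three presentations are now
\[
(-,y_2,y_3,-,+,+),\qquad(+,y_2,y_3,+,-,-),\qquad(-,y_2,y_3,+,-,+).
\]
The first has no alternation. The second has one only if $y_2$ or $y_3$ equals $-m/2$, and then it has one of gap $3$. The third has an alternation of gap $1$, and $s(\varphi)=s-2m<0$. If $s=m$, then $a+2b=m$. Up to a common constant, the $v$-coordinates of $\varphi$ are then $(-2b,-a-2b,-b)$. Sorting them gives the stated type.

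\emph{Case 3.} Suppose that $\varphi^+$ is of the third kind. Exactly two entries are then non-extreme, and they are at distance $2$. One of them is in position $2$. The entries in positions $1$ and $6$ are opposite numbers, so the other is in position $4$. The alternation in positions $1,3,5,6$ forces $p=q=q'=r$. Thus $r=m$ and $s(\varphi)=s-m<0$.
\end{proof}

The second set is $\Xi(\chi)$. With $\NN=\{0,1,2,\dots\}$, it is given by
\[
\begin{array}{ll}
\text{Case 1:}&\chi-\NN z_2-\NN z_3-\NN z_6-\NN z_5;\\
\text{Case 2:}&\chi-\NN z_2-\NN z_3-\NN z_6-\NN z_4;\\
\text{Case 3:}&\chi-\NN z_2-\NN z_3-\NN z_6-\big(\{0\}\cup\{qz_5\mid q>\tfrac r2-y_4\}\cup\{q'z_4\mid q'>\tfrac r2+y_4\}\big),
\end{array}
\]
where $q$ and $q'$ are integers.

\begin{lemma}\label{cohweights}
Let $\varphi\in\Xi(\chi)$ with $\varphi\ne\chi$ and $\|\varphi\|\le r$. Then we are in Case 2, and $\varphi$ is an element of $\Lambda^+$ of norm $r$ and of the second kind, with $s(\varphi)<s(\chi)$.
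\end{lemma}

\begin{proof}
We use Table \ref{values}. In Case 1 we would have $\ell_1(\varphi)>r$. In Case 3 the forms $\ell_1,\ell_4$ are non-positive on $z_2,z_3,z_6$, and $\ell_5$ is negative on them. Moreover $\ell_5(\chi)=r$, and for the allowed $q,q'$ we have
\[
\ell_1(\chi-qz_5)=\tfrac12(\tfrac{3r}2+y_4+q)>r,\qquad\ell_4(\chi-q'z_4)=\tfrac13(\tfrac{5r}2-y_4+q')>r .
\]
So Case 3 is impossible as well.

In Case 2, the inequality $\ell_4(\varphi)\le r$ forces $\varphi=\chi-cz_3$ with $c>0$. This weight has type $(s-c,a,b+c)$ and satisfies $\ell_4(\varphi)=r$. Together with $\ell_2(\varphi)\le r$ this gives $s-c\ge r/2>0$, so $\varphi\in\Lambda^+$.
\end{proof}

\section{Derived Category}\label{sec4}

\subsection{Exceptional Collection}

Put $d=\dim Y=6m-12$.

\begin{thm}\label{exceptional}
For all $\chi,\psi\in\Sigma$,
\[
\Ext^i_Y(E(\chi),E(\psi))=\begin{cases}
\Hom_\cX(P(\chi),P(\psi))&\text{if }i=0,\\
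\Hom_\cX(P(\psi+m\delta),P(\chi))^*&\text{if }i=d,\\
0&\text{otherwise.}
\end{cases}
\]
Consequently the collection of Theorem \ref{main} is strong exceptional, and $\Ext^{>0}(E,F\otimes\omega_Y^{-k})=0$ for any two members $E,F$ and any $k\ge0$.
\end{thm}

We first locate the possible contributions of the unstable locus.

\begin{lemma}\label{obstruction}
Let $\chi,\psi\in\Lambda^+$ have norms at most $m$, and let $h(\chi)-h(\psi)\le3m$. The restriction map
\begin{equation}\label{restriction}
\Hom_\cX(P(\chi),P(\psi))\to\RHom_Y(E(\chi),E(\psi))
\end{equation}
is an isomorphism, unless one of the following holds:
\begin{enumerate}
\item[(i)] $\ell_1(\chi)=\ell_2(\psi)=m$;
\item[(ii)] $\ell_4(\chi)=\ell_3(\psi)=m$ and $s(\chi)+s(\psi)=h(\chi)-h(\psi)\le2m$;
\item[(iii)] $\ell_5(\chi)=\ell_5(\psi)=m$, $s(\chi)+s(\psi)=m$ and $h(\chi)-h(\psi)=3m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that \eqref{restriction} is not an isomorphism, and apply Proposition \ref{local} to $V(\chi)^*\otimes V(\psi)$. The weights of $\bigwedge^\bullet(\mathfrak g/\mathfrak t)$ lie in $2\conv(\fS\rho)$, and $\conv(\fS(\chi-\rho))+\conv(\fS\rho)=\conv(\fS\chi)$. We therefore obtain $\chi'\in\conv(\fS\chi)$, $\psi'\in\conv(\fS\psi^*)$ and $\lambda$ with $\langle\lambda,\delta\rangle>0$, such that
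\[
\xi:=\chi'+\psi'=\sum_{n\in J}(m+c_n)z_n-\sum_{n\notin J}c_nz_n,\qquad c_n\ge0,\quad J=\{n\mid\langle\lambda,z_n\rangle>0\}.
\]
Note that $h(\xi)=h(\chi)-h(\psi)\le3m$, and that $\ell_i(\xi)\le2m$ for all $i$.

After conjugation, $\lambda$ is dominant, so $J$ is a Young diagram in \eqref{matrix}. The identity $2\delta=4z_4+3z_3+3z_5+z_2+z_6$ shows that $J\not\subset\{1\}$. Eight diagrams remain, and five of them are impossible.
\begin{itemize}
\item If $J=\ZZ/6$, then $h(\xi)\ge6m$.
\item If $J=\{1,2,3,4,5\}$, use $h+\ell_5$. Its values on $z_1,\dots,z_6$ are $\frac14(9,2,3,5,6,-1)$, so $(h+\ell_5)(\xi)\ge25m/4>5m$.
\item If $J=\{1,2,4,5\}$ or $J=\{1,3,4,5\}$, use $\ell_2$ or $\ell_3$ respectively. The bound $2m$ forces $c_n=0$ for $n\notin J$, so $h(\xi)\ge4m$.
\item If $J=\{1,3,5\}$, then $s(\xi)\ge3m$. But $\ell_3\le m$ gives $s(\chi),s(\psi)<3m/2$.
\end{itemize}
For $J=\{1,4\}$, $\{1,5\}$, $\{1,4,5\}$, let $\ell$ be $\ell_1$, $\ell_4$, $\ell_5$ respectively. Table \ref{values} gives $\ell(\xi)\ge2m$. Hence $\ell$ takes the value $m$ at each of $\chi',\chi,\psi',\psi^*$. For $J=\{1,4\}$ this is (i).

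In the other two cases, equality forces $\xi=m(z_1+z_5)-c_3z_3$ and $\xi=m(z_1+z_4+z_5)$ respectively. The difference $\chi-\chi'$ is a non-negative combination of simple roots, and $\ell$ vanishes on it. Since $\ell(e_1-e_2)>0$, we get $s(\chi')=s(\chi)$. Likewise $s(\psi')=s(\psi)$. Evaluating $s$ and $h$ at $\xi$ gives (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exceptional}]
Serre duality replaces $(\chi,\psi)$ by $(\psi+m\delta,\chi)$. So we may assume $h(\chi)-h(\psi)\le3m$. By \eqref{directed}, it then suffices to show that \eqref{restriction} is an isomorphism. We go through the exceptions in Lemma \ref{obstruction}, using \eqref{boundary}.

Exception (i) does not occur, since $\psi\in\Sigma$. No weight of norm $m$ in $\Sigma$ has $m/2<s<m$. So (iii) would give $s(\chi)=s(\psi)=m/2$, and hence $\bar h(\chi),\bar h(\psi)<3m$. This contradicts $h(\chi)-h(\psi)=3m$.

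Suppose that (ii) holds. Both weights are of the second kind, so $s(\chi)=s(\psi)=m$ and $h(\chi)-h(\psi)=2m$. The equality $\ell_4(\chi)=m$ implies $a(\chi)\le b(\chi)$. Thus $\chi$ has type $(m,m/3,m/3)$ and $\bar h(\chi)<2m$. We must show that $\RHom_Y(E(\chi),E(\psi))=0$.

Twist the Koszul resolution of the unstable subspace $R_{\{1,5\}}$ by $L(\chi)$, and apply $\Ind$. The result vanishes on $Y$. Hence $E(\chi)$ lies in the triangulated subcategory generated by the $E(\varphi^+)$ with $\varphi\in\Theta(\chi)$ regular. For such $\varphi$ we have $0\le h(\varphi)-h(\psi)<2m$. The difference is zero only for $\varphi_0=\chi-m(z_1+z_5)$.

By Lemma \ref{terms}, $\|\varphi\|\le m$, and $\ell_4(\varphi^+)=m$ is possible only for $\varphi=\varphi_0$. So none of (i)--(iii) holds for the pair $(\varphi^+,\psi)$. Finally, $\varphi_0^+$ has the same type as $\chi$ and $\bar h(\varphi_0^+)\ge4m$. It is therefore not in $\Sigma$, and differs from $\psi$. Now \eqref{directed} gives $\RHom_Y(E(\varphi^+),E(\psi))=0$ for every $\varphi$, as required.

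The last assertion of the theorem follows from the formula and \eqref{directed}.
\end{proof}

\subsection{Mutations}

We now work on $\cX$.

\begin{construction}\label{complex}
Let $\chi$ be direct of norm $r\ge m$. We define an object $F(\chi)\in\Db([R/B])$. In Cases 1 and 2 it is the restriction of $L(\chi)$ to $R_{\{1,4\}}$ and to $R_{\{1,5\}}$ respectively.

In Case 3 we splice two truncated Koszul complexes. Write $R_{\{1\}}/R_{\{1,4,5\}}=W_5\oplus W_4$, where $W_n$ has weight $z_n$. The group $B$ acts on this quotient through $T$. Let $K$ and $K'$ be the Koszul resolutions of the origins in $W_5$ and $W_4$. Put
\[
q_0=\lfloor r/2-y_4\rfloor,\qquad q_0'=\lfloor r/2+y_4\rfloor .
\]
These integers are non-negative, and $q_0+q_0'\ge m-1$. Let $K_{\le}\subset K$ be the subcomplex formed by the exterior powers of degree at most $q_0$, and let $K_>$ be the quotient. The connecting morphism $\partial:K_>[-1]\to K_\le$ has cone $\cO_0$. Define $\partial':K'_>[-1]\to K'_\le$ in the same way, using $q_0'$, and set
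\[
N=\operatorname{Cone}\big(\partial\boxtimes\partial':K_>[-1]\boxtimes K'_>[-1]\to K_\le\boxtimes K'_\le\big).
\]
To obtain $F(\chi)$, pull $N$ back to $R_{\{1\}}$, push it forward to $R$, and twist by $L(\chi)$.
\end{construction}

\begin{lemma}\label{properties}
There is a morphism $L(\chi)\to F(\chi)$ whose cone lies in the triangulated subcategory generated by the $L(\varphi)$ with $\varphi\in\Theta(\chi)$. All weights of the global sections of the cohomology sheaves of $F(\chi)$ lie in $\Xi(\chi)-\rho$.
\end{lemma}

\begin{proof}
In Cases 1 and 2, use the Koszul resolution and the coordinate ring of the subspace.

In Case 3, $N$ is built from line bundles of weights $-qz_5-q'z_4$, with $(q,q')$ in one of the rectangles
\[
[0,q_0]\times[0,q_0'],\qquad[q_0+1,m]\times[q_0'+1,m],
\]
and $q,q'\le m$. The pair $(0,0)$ occurs once, as a subcomplex of $K_\le\boxtimes K'_\le$. Since $q_0+q_0'\ge m-1$, both rectangles lie in the strip $-q_0'\le q-q'\le q_0$. Combining this with the Koszul resolution of $R_{\{1\}}$ proves the first assertion.

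Factor $\partial\boxtimes\partial'$ as $(1\boxtimes\partial')\circ(\partial\boxtimes1)$. The octahedral axiom gives a triangle
\[
\cO_0\boxtimes K'_>[-1]\to N\to K_\le\boxtimes\cO_0 .
\]
The cohomology of $K'_>$ has only weights $-q'z_4$ with $q'>q_0'$. The triangle of $\partial$ shows that the cohomology of $K_\le$ has only the weights $0$ and $-qz_5$ with $q>q_0$. Pulling back to $R_{\{1\}}$ adjoins coordinates of weights $-z_2,-z_3,-z_6$. This proves the second assertion.
\end{proof}

For $\chi\in\Lambda^+\setminus\Sigma$ put
\[
\key(\chi)=\big(\|\chi\|,\ \text{kind of }\chi,\ -s(\chi),\ \bar h(\chi)\big),
\]
and compare keys lexicographically. The key is constant on orbits $\chi+\ZZ m\delta$, and there are only finitely many orbits of bounded norm. We can therefore exhaust $\Lambda^+$ by a chain
\[
\Sigma=\Sigma_0\subset\Sigma_1\subset\Sigma_2\subset\cdots,
\]
adding one orbit at each step, in order of non-decreasing key.

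\begin{proposition}\label{mutation}
Let $\chi\in\Sigma_j\setminus\Sigma_{j-1}$. There is an object $D$ in the triangulated subcategory generated by the $P(\varphi)$, $\varphi\in\Sigma_{j-1}$, with the following property.
\begin{enumerate}
\item If $\chi$ is direct, there is a morphism $D\to P(\chi)$ which induces an isomorphism on $\RHom(P(\psi),-)$ for all $\psi\in\Sigma_{j-1}$.
\item Otherwise, there is a morphism $P(\chi)\to D$ which induces an isomorphism on $\RHom(-,P(\psi))$ for all $\psi\in\Sigma_{j-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\chi$ is direct, define $D$ by the triangle $D\to P(\chi)\to\Ind F(\chi)$, and put $\Theta=\Theta(\chi)$ and $\Xi=\Xi(\chi)$. Otherwise, take the derived dual of this triangle for $\chi^*$, and put $\Theta=\Theta(\chi^*)^*$ and $\Xi=\Xi(\chi^*)^*$. By Lemmas \ref{bott} and \ref{properties}, it suffices to prove the two statements below.

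\textbf{Step 1.} \emph{If $\varphi\in\Xi\setminus\{\chi\}$ is regular, then $\varphi^+\notin\Sigma$ and $\key(\varphi^+)>\key(\chi)$.}
This is clear if $\|\varphi\|>\|\chi\|$. Otherwise, by Lemma \ref{cohweights}, both weights have the same norm and are of the second kind, and $s(\varphi)<s(\chi)$. If this norm is $m$, then $s(\chi)\le m$ because $\chi\notin\Sigma$. So $s(\varphi)<m$, and $\varphi\notin\Sigma$ by \eqref{boundary}.

\textbf{Step 2.} \emph{If $\varphi\in\Theta$ is regular, then $\varphi^+\in\Sigma$ or $\key(\varphi^+)<\key(\chi)$.}
We may assume that $\varphi^+$ has the same norm as $\chi$, and that its kind is not smaller. By Lemma \ref{terms} this norm is $m$. Let $(s,a,b)$ be the type of $\chi$. We compare Lemma \ref{terms} with \eqref{boundary}.

If $\chi$ is of the first kind, then $\ell_2(\chi)=m>\ell_1(\chi)$, so $\chi$ is not direct. After dualizing, either $\ell_1(\varphi^+)=m$, or $\varphi^+$ is of the second kind with $s(\varphi^+)>m$. In both cases $\varphi^+\in\Sigma$.

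If $\chi$ is of the second kind, then $s\le m$, and $\varphi^+$ is of the second kind with $s(\varphi^+)=2m-s$. For $s<m$ it lies in $\Sigma$. For $s=m$ we have $a\le b$, so $\chi$ is direct and $\varphi^+$ has type $(m,b,a)$. It lies in $\Sigma$ if $a<b$. If $a=b$, then $\bar h(\chi)\ge2m$, and $\bar h(\varphi^+)=\bar h(\chi)-2m$ is smaller.

If $\chi$ is of the third kind, then $s\ge m/2$, and $\varphi^+$ is of the third kind with $s(\varphi^+)=m-s$. For $s>m/2$ it lies in $\Sigma$. For $s=m/2$ we have $\bar h(\chi)\ge3m$, and $\bar h(\varphi^+)=\bar h(\chi)-3m$ is smaller.
\end{proof}

\subsection{Finiteness of the Global Dimension}

For $\Gamma\subset\Lambda^+$, consider the full subcategory of $\mathrm{coh}\,\cX$ with objects $P(\chi)$, $\chi\in\Gamma$. Let $\Mod\Gamma$ be its category of right modules, that is, of contravariant linear functors to vector spaces. We write $\mathrm D(\Gamma)$ for the derived category of $\Mod\Gamma$.

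We need the following result. It is \cite[Theorem 1.5.1]{SV}, applied with a sufficiently large convex set $\Delta$.

\begin{thm}[\v Spenko--Van den Bergh]\label{SVthm}
Let a connected reductive group $H$ act linearly on a vector space $R$. Every finite set of irreducible representations of $H$ is contained in a finite set whose direct sum $V$ has the following property: the algebra $(\End V\otimes\CC[R])^H$ has finite global dimension.
\end{thm}

\begin{proposition}\label{gldim}
The category $\Mod\Sigma$ has finite global dimension.
\end{proposition}

\begin{proof}
Apply Theorem \ref{SVthm} to $H=SL(U_1)\times SL(U_2)$ and the finitely many types occurring in $\Sigma$. Let $\Gamma\subset\Lambda^+$ consist of all weights whose type belongs to the resulting finite set. Since $G/H\cong\CC^*$, the category $\Mod\Gamma$ is that of $\ZZ$-graded modules over the algebra in the theorem. So it has finite global dimension, say $g$. The norm is bounded on $\Gamma$, so $\Sigma\subset\Gamma\subset\Sigma_n$ for some $n$.

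The restriction $\mathrm D(\Sigma_j)\to\mathrm D(\Sigma_{j-1})$ has a right and a left adjoint. They send a complex $N$ to the complexes whose values at $\chi\in\Sigma_j$ are, respectively,
\[
\RHom_{\Sigma_{j-1}}\big(\Hom(P(-),P(\chi)),N\big)\qquad\text{and}\qquad N\otimes^{\mathbb L}_{\Sigma_{j-1}}\Hom(P(\chi),P(-)).
\]
For $\chi\in\Sigma_{j-1}$ both values are $N(\chi)$. Hence either adjoint, followed by restriction, is isomorphic to the identity.

Now let $\chi$ lie in the new orbit. If $\chi$ is direct, Proposition \ref{mutation} shows that the right $\Sigma_{j-1}$-module $\Hom(P(-),P(\chi))$ has a finite projective resolution. Otherwise it shows the same for the left module $\Hom(P(\chi),P(-))$. Twisting by $m\delta$ makes the length uniform over the orbit. So at each step one of the two adjoints has finite cohomological amplitude.

Composing these adjoints and restricting to $\Gamma$, we obtain an exact functor $\sigma:\mathrm D(\Sigma)\to\mathrm D(\Gamma)$. Its composite with restriction to $\Sigma$ is isomorphic to the identity. For some $c$, it sends modules to complexes with cohomology in degrees $[-c,c]$. For $N,N'\in\Mod\Sigma$, the group $\Ext^i(N,N')$ therefore embeds into $\Hom(\sigma N,\sigma N'[i])$. The latter vanishes for $i>g+2c$.
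\end{proof}

\subsection{Fullness of the Collection}

Let $\mathcal T$ be the direct sum of the bundles in Theorem \ref{main}, and put
\[
A=\bigoplus_{k\ge0}\Hom(\mathcal T,\mathcal T(km)).
\]
This algebra is finite over the anticanonical ring, hence Noetherian. By Theorem \ref{exceptional}, $\Mod\Sigma$ is the category of graded right $A$-modules. Note also that $\|\rho\|=2<m$, so every line bundle $\cO_Y(k)$ is among the $E(\chi)$ with $\chi\in\Sigma$.

\begin{proposition}\label{sequence}
For each $\chi\in\Sigma$ there is a bounded exact complex on $Y$ whose terms are finite direct sums of bundles $E(\varphi)$ with $\varphi\in\Sigma$. The weights $\chi$ and $\chi-m\delta$ occur exactly once. Every other weight $\varphi$ which occurs satisfies $h(\chi)-6m<h(\varphi)<h(\chi)$.
\end{proposition}

\begin{proof}
Let $S_\chi\in\Mod\Sigma$ be the simple module with value $\CC$ at $\chi$ and $0$ elsewhere. By Proposition \ref{gldim}, its minimal projective resolution is finite. It is given by a bounded complex $F_\bullet$ on $\cX$, whose terms are finite sums of $P(\varphi)$ with $\varphi\in\Sigma$. We have $F_0=P(\chi)$. By minimality and \eqref{directed}, every nonzero component of a differential strictly increases the height. So all other summands have height less than $h(\chi)$.

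For $k\gg0$, the exact functor $\Hom_\cX(P(\rho-km\delta),-)$ makes $F_\bullet$ acyclic. Thus the homology modules of $F_\bullet$ have no invariants after twisting by $km\delta$. This means that $F_\bullet|_Y$ is exact.

For $\psi\in\Sigma$, the spectral sequence $E_1^{n,i}=\Ext^i_Y(F_n|_Y,E(\psi))$ therefore converges to zero. By Theorem \ref{exceptional} it has only two rows, namely
\[
\Hom_\cX(F_\bullet,P(\psi))\qquad\text{and}\qquad\Hom_\cX(P(\psi+m\delta),F_\bullet)^* .
\]
Their cohomologies have the same total dimension. For the second row this dimension is $\dim S_\chi(\psi+m\delta)$.

Take for $\psi$ any weight of least height in $F_\bullet$. By minimality and \eqref{directed}, the first row has zero differential. Its total dimension is the multiplicity of $P(\psi)$ in $F_\bullet$. Hence $\psi=\chi-m\delta$, and this multiplicity is one.
\end{proof}

\begin{thm}\label{full}
The collection of Theorem \ref{main} is a full Lefschetz collection.
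\end{thm}

\begin{proof}
Let $\mathcal C\subset\Db(Y)$ be the admissible subcategory which it generates. It contains $E(\chi)$ for all $\chi\in\Sigma$ with $0\le h(\chi)<6m$. Apply Proposition \ref{sequence}, with ascending induction for $h\ge6m$ and descending induction for $h<0$. We find that $\mathcal C$ contains $E(\chi)$ for every $\chi\in\Sigma$. In particular it contains all powers of the ample bundle $\cO_Y(1)$. So $\mathcal C^\perp=0$, and $\mathcal C=\Db(Y)$.

Each type has exactly one Schur bundle with slope in $[i,i+1)$, and $o$ takes integer values. The $i$-th block is therefore the twist by $\cO_Y(i)$ of those members of the initial block for which $o>i$. This is the Lefschetz property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The bundles $\cU_1(1)\cong\cU_1^*$ and $\cU_2(1)$ have types $(2,1,1)$ and $(1,2,1)$, of norms $5/2$ and $11/4$. Their slopes are $1/2$ and $2/3$. Hence $\cU_1\oplus\cU_2$ is a summand of the tilting bundle $\mathcal T(-1)$.

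The anticanonical ring $S$ is a normal Gorenstein domain. The algebra $A$ is the endomorphism algebra of the reflexive $S$-module $\bigoplus_k\mathrm H^0(Y,\mathcal T(km))$. It is maximal Cohen--Macaulay over $S$, because $\Ext^i(\mathcal T,\mathcal T(km))=0$ for $0<i<d$ and all $k\in\ZZ$. Its graded global dimension is finite by Proposition \ref{gldim}, and hence so is its global dimension. Thus $A$ is a non-commutative crepant resolution of $S$.

If $m$ is prime to $6$, then $\Sigma$ is stable under translation by $\delta$. The same argument applies to the sum of the initial block and its twists by all $\cO_Y(k)$. It gives a non-commutative crepant resolution of $\bigoplus_k\mathrm H^0(Y,\cO_Y(k))=\CC[R]^{SL_2\times SL_3}$.
\end{proof}

\end{document}
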